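\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\newenvironment{proof}{\par\noindent{\bf Proof.~}}{\hfill$\blacksquare$\par\medskip}

\newcommand{\tr}{{\rm Tr}}
\newcommand{\trR}{{\rm Tr}_R\,}
\newcommand{\Tr}[1]{{\rm Tr}_{R(#1)}}
\newcommand{\End}{{\rm End}}
\newcommand{\rk}{{\rm rk}\,}
\newcommand{\ch}{{\rm ch}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\up}{\uparrow}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cW}{{\cal W}}

\begin{document}

\title{A Short Proof of the Cayley-Hamilton Theorem\\
for Orthogonal and Symplectic Quantum Matrix Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
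\maketitle

\begin{abstract}
We give a short self-contained proof of the Cayley-Hamilton identities found by Ogievetsky and Pyatov
for the quantum matrix algebras of the types $Sp(2k)$ and $O(k)$. The wedge powers of the quantum
matrix are described by one sequence of polynomials obeying a three-term recurrence. In the orthogonal
case we show that the recursion for the wedge powers keeps its form when it is read from the top degree
downwards. This duality yields the reciprocal relations and, in the middle degree, all three orthogonal
identities. The restriction $q^{k+2}\neq -1$ of the original theorem is not needed.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

The RTT-algebras \cite{FRT} and the reflection equation algebras \cite{KS} are generated by the entries
of a matrix, with quadratic relations prescribed by an R-matrix. Both are instances of the quantum matrix
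(QM-) algebras ${\cal M}(R,F)$, which depend on a compatible pair of R-matrices \cite{Hl,IOP1}. Although
its entries do not commute, the generating matrix $M$ has well-behaved powers, and in many cases
these powers satisfy a characteristic identity with coefficients in a commutative subalgebra. For the
general linear types this was shown in \cite{GPS1,IOP1,GPS2}.

\smallskip
The orthogonal and symplectic types were treated by O.~Ogievetsky and P.~Pyatov
\cite[Theorems 5.4, 5.6, 5.8]{OP1}. They obtained four identities: one for $Sp(2k)$, one for
$O(2\ell-1)$ and one for each of the two components of $O(2\ell)$. They later developed this material in
the series \cite{OP2,OP3,OP4,OP5} and checked an $O(3)$ example in components in \cite{OP6}. We know of no
other proof in this generality.

\smallskip
The argument of \cite{OP1} starts from a pair of recurrences for the wedge powers of $M$ and has four
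laborious parts. The first is a theory of the twisted R-matrix $F^{-1}RF$, which serves, among other
things, to invert a linear map entering the matrix powers. The second is a spanning theorem for the
algebra of descendants of $M$. The third is a proof of the reciprocal relations among the coefficients,
by means of higher contractors in the Birman-Murakami-Wenzl (BMW) algebra. The fourth extracts the
orthogonal identities from the vanishing of the $(k+1)$-st wedge power, using iterated $2\times2$
matrices and rearrangements of double sums. The most recent account \cite{OP5} also draws on
the twisted R-matrix, the spanning theorem and the separately proved reciprocal relations.

\smallskip
Here we prove the four identities without any of these four parts. We keep the pair of recurrences.
The main new observation is that, for the type $O(k)$, the wedge powers, suitably transposed and listed
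in the reverse order, obey the same recursion as the wedge powers themselves. The $k$-th wedge power
is a scalar matrix, so the two sequences have proportional initial terms and are therefore proportional.
The trace of this duality is the set of reciprocal relations. Its middle-degree case is the
Cayley-Hamilton identity.

\smallskip
Sections \ref{sec2} and \ref{sec3} contain the few facts about BMW algebras and R-matrices that we
need. The statements are known \cite{TW,IOP1,IOP2,OP1}. We include brief proofs, so that nothing in the
paper rests on a cited result.

\smallskip
In Section \ref{sec4} we define quantum matrices, recall the characteristic subalgebra of \cite{IOP1}
and introduce two operators, the multiplication $X$ by $M$ and the multiplication with a transposition
$T$. The relation $T^2=g$, where $g$ is the 2-contraction, is Lemma 4.15 of \cite{OP1}, where it depends on
the spanning theorem. We obtain it from one conjugation by a braid.

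\smallskip
Section \ref{sec5} opens with the two recurrences. They, and the idea of deriving them from two forms
of a baxterized element, are taken from \cite[Lemma 5.1]{OP1}. Proposition \ref{solution}, a
compact form of \cite[Corollary 5.2]{OP1}, solves them in terms of one sequence of polynomials. The
symplectic identity (Theorem \ref{CHSp}) follows as in \cite{OP1}. The duality is Theorem
\ref{duality}, and the orthogonal identities are Theorems \ref{CHeven} and \ref{CHodd}. Our hypotheses are
somewhat weaker than the original ones. We never use the skew invertibility of $F$, and in the orthogonal
case we use neither the condition $q^{k+2}\neq-1$ nor the vanishing of the $(k+1)$-st antisymmetrizer.
The Newton and Wronski relations, the spectral parameterization and the refinement of the symplectic
identity in \cite{OP3} are separate results, which we do not discuss.

\smallskip
Let us finally mention the ancestors of the duality. For ordinary matrices its role is played by
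Jacobi's theorem on complementary minors, or by the Hodge star. A Hodge map for the standard orthogonal
R-matrix is studied in \cite{Fi}; we do not have to construct one. The idea of reversing the recursion
was suggested by the familiar unitarity property of baxterized R-matrices, and the evaluation of the top
wedge power by a rank-one argument is standard in the general linear case.

\section{Birman-Murakami-Wenzl algebras}\label{sec2}

\subsection{Definition}

Fix complex numbers $q\notin\{0,\pm1\}$ and $\mu\notin\{0,q,-q^{-1}\}$ and put
$$\lambda:=q-q^{-1},\qquad i_q:=\frac{q^i-q^{-i}}{\lambda},\qquad
\eta:=\frac{(q-\mu)(q^{-1}+\mu)}{\mu\lambda}\neq0 .$$
The BMW algebra $\cW_n$ \cite{BW,Mu} has invertible generators $\sigma_1,\dots,\sigma_{n-1}$. They
satisfy the braid relations $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ and
$\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|>1$, together with
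\begin{equation}\label{bmw}
\sigma_i\kappa_i=\mu\kappa_i,\qquad
\kappa_{i+1}\kappa_i=\sigma_i^{\pm1}\sigma_{i+1}^{\pm1}\kappa_i,\qquad
\kappa_i\kappa_{i+1}\kappa_i=\kappa_i,
\end{equation}
where $\kappa_i:=(\mu\lambda)^{-1}(q-\sigma_i)(q^{-1}+\sigma_i)$. We record four consequences:
\begin{equation}\label{bmw2}
\sigma_i-\sigma_i^{-1}=\lambda(1-\kappa_i),\qquad \kappa_i^2=\eta\kappa_i,\qquad
\kappa_2\kappa_1=\kappa_2\sigma_1\sigma_2,\qquad \kappa_1\sigma_2\kappa_1=\mu^{-1}\kappa_1 .
\end{equation}
The first two come from $\sigma_i\kappa_i=\mu\kappa_i$, the third from
$\sigma_1\sigma_2\kappa_1=\kappa_2\sigma_1\sigma_2$, and the fourth from
$\kappa_1=\kappa_1\kappa_2\kappa_1=\kappa_1\sigma_1\sigma_2\kappa_1$. Conjugation by
$\sigma_1\sigma_2\sigma_1$ shows that the indices 1 and 2 may be interchanged in any relation of $\cW_3$.

We write $\alpha\mapsto\alpha^{\up m}$ for the homomorphism $\cW_n\to\cW_{n+m}$ given by
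$\sigma_i\mapsto\sigma_{i+m}$, and $\alpha^\up:=\alpha^{\up1}$. The image of $\alpha$ under
$\sigma_i\mapsto\sigma_i$ is again denoted by $\alpha$.

\subsection{Antisymmetrizers}

The following numbers are used throughout:
\begin{equation}\label{tcr}
t_i:=\mu q^{2i-1},\qquad c_i:=\frac{\lambda t_i}{1+t_i},\qquad r_i:=\frac{1+t_{i+1}}{1+t_i}=1+qc_i .
\end{equation}
Whenever they are defined, they satisfy
\begin{equation}\label{num}
t_i(\lambda-c_i)=c_i,\qquad c_{i-1}(q-c_i)=q^{-1}c_i,\qquad r_{i-1}(1+q^2-r_i)=q^2 .
\end{equation}
We fix an integer $k\geq2$ and assume from now on that
\begin{equation}\label{restr}
i_q\neq0\quad\mbox{and}\quad t_i\neq-1\qquad\mbox{for }\ 1\leq i\leq k .
\end{equation}
For $1\leq i\leq k$ consider the baxterized element \cite{J}
\begin{equation}\label{bax}
b_i:=q^i-i_q\bigl(\sigma_1+c_i\kappa_1\bigr)=q^{-i}-i_q\bigl(\sigma_1^{-1}-(\lambda-c_i)\kappa_1\bigr).
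\end{equation}
The two expressions agree by (\ref{bmw2}). The antisymmetrizers $a^{(i)}\in\cW_i$, $1\leq i\leq k$, and
their unnormalized versions $\hat a^{(i)}$, $1\leq i\leq k+1$, are given by \cite{TW,OP1}
\begin{equation}\label{anti}
\hat a^{(1)}:=1,\qquad a^{(i)}:=\hat a^{(i)}/i_q,\qquad \hat a^{(i+1)}:=a^{(i)\up}\,b_i\,a^{(i)\up}.
\end{equation}

\begin{lem}\label{idem}
For $j<i\leq k$ one has $\sigma_ja^{(i)}=-q^{-1}a^{(i)}$. Each $a^{(i)}$ is an idempotent.
\end{lem}

\begin{proof}
The character $\sigma_j\mapsto-q^{-1}$, $\kappa_j\mapsto0$ sends $b_i$ to $(i+1)_q$ and hence $a^{(i)}$
to 1. So the second claim follows from the first. For the first claim, by induction, it suffices to show
that $(\sigma_1+q^{-1})\hat a^{(i+1)}=0$. The definition of $\kappa_1$ and (\ref{num}) give
\begin{equation}\label{aux}
(\sigma_1+q^{-1})(q-\sigma_1-c_i\kappa_1)=\bigl(\mu\lambda-c_i(\mu+q^{-1})\bigr)\kappa_1
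=-\lambda c_i\,q^{-i}(i-1)_q\,\kappa_1 ,
\end{equation}
which settles the case $i=1$. Let $i\geq2$ and $v:=a^{(i)\up}$. By the induction assumption,
$\hat a^{(i+1)}=a^{(i-1)\up2}\,w$ with $w:=i_q^{-1}b_{i-1}^\up b_iv$, and $\sigma_1$ commutes with
$a^{(i-1)\up2}$. Expanding $w$, we find
$$w=q^{i-1}(q-\sigma_1-c_i\kappa_1)v+(i-1)_q\,\sigma_2\sigma_1v
+(i-1)_q\,q^{-1}c_i\,(q-\sigma_1)\sigma_2\kappa_1v .$$
Here we used $b_{i-1}^\up v=i_qv$, then $\kappa_2\sigma_1v=\kappa_2\kappa_1\sigma_2^{-1}v=-q\kappa_2\kappa_1v$,
the second identity in (\ref{num}), and $\kappa_2\kappa_1=\sigma_1\sigma_2\kappa_1$. Now multiply by
$\sigma_1+q^{-1}$ from the left. The middle term vanishes by the braid relation. By (\ref{aux}) and
(\ref{bmw2}), the first and the last terms become $\mp q^{-1}\lambda c_i(i-1)_q\kappa_1v$ and cancel.
\end{proof}

\section{R-matrices}\label{sec3}

\subsection{Definition and notation}

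Let $V$ be a finite dimensional complex vector space, $I$ the identity operator and $P$ the flip of
$V\otimes V$. Lower indices of operators label tensor factors, and $G_i:=G_{i,i+1}$ for
$G\in\End(V^{\otimes2})$. An {\em R-matrix} is an invertible $R\in\End(V^{\otimes2})$ with
$R_1R_2R_1=R_2R_1R_2$. Two R-matrices $R$, $F$ form a {\em compatible pair} if
\begin{equation}\label{twist}
R_1F_2F_1=F_2F_1R_2,\qquad R_2F_1F_2=F_1F_2R_1 .
\end{equation}
We fix such a pair and assume that $R$ is {\em skew invertible}, that is,
\begin{equation}\label{skew}
\tr_{(2)}R_{12}\Psi_{23}=\tr_{(2)}\Psi_{12}R_{23}=P_{13}
\end{equation}
for some $\Psi\in\End(V^{\otimes2})$. Put $D_1:=\tr_{(2)}\Psi_{12}$. The {\em R-trace} of a matrix $N$,
with entries in any vector space, is $\trR N:=\tr(DN)$. The symbol $\Tr{i,\dots,j}$ denotes the R-trace
over the listed factors. Taking $\tr_{(3)}$ of (\ref{skew}), we get
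\begin{equation}\label{trR}
\Tr{2}R_1=I .
\end{equation}

\subsection{R-technique}

The {\em blocks} $G^{ab}$ of an operator $G$ on a tensor power of $V$ are defined by
$G=\sum_{a,b}E_{ab}\otimes G^{ab}$, where $E_{ab}$ are the matrix units in the first factor. Thus
(\ref{trR}) says that $\trR R^{ab}=\delta_{ab}$.

\begin{lem}\label{tech}
{\rm a)} The blocks $R^{ab}$ span $\End(V)$. The products $N_1R\,N'_1$ with $N,N'\in\End(V)$ span
$\End(V^{\otimes2})$.

\noindent{\rm b)} For $G\in\{F,R,R^{-1}\}$ and any matrix $N$,
\begin{equation}\label{inv}
\Tr{2}\bigl(G_1N_1G_1^{-1}\bigr)=I\,\trR N .
\end{equation}
{\rm c)} The operator $R$ commutes with $D_1D_2$.
\end{lem}

\begin{proof}
a) By $\tr_{(2)}\Psi_{12}R_{23}=P_{13}$, the span of the $R^{ab}$ contains the blocks of $P$, which are all
the matrix units. The second claim follows from $(E_{ca})_1R\,(E_{bd})_1=E_{cd}\otimes R^{ab}$.

b) In all three cases $G_2R_1G_2^{-1}=G_1^{-1}R_2G_1$. Hence $\Tr{3}(G_2R_1G_2^{-1})=I$ by (\ref{trR}).
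The $(a,b)$ block of this equality is (\ref{inv}) for $N=R^{ab}$, and a) extends it to all $N$.

c) For $Z=N_1R\,N'_1$, part b) shows that both $\Tr{1,2}(ZR^{-1})$ and $\Tr{1,2}(R^{-1}Z)$ are equal to
$\trR N\cdot\trR N'$. By a), this means that $R^{-1}D_1D_2=D_1D_2R^{-1}$.
\end{proof}

\subsection{BMW, orthogonal and symplectic types}

From now on $R$ is of the {\em BMW type}: the assignment $\sigma_i\mapsto R_i$ defines representations
$\rho_R$ of the algebras $\cW_n$ on $V^{\otimes n}$, and $K:=\rho_R(\kappa_1)\neq0$. The next statement
is from \cite{IOP2}.

\begin{lem}\label{rankK}
One has\, $\trR I=\mu\eta$,\, $\Tr{2}K_1=\mu I$\, and\, $\rk K=1$.
\end{lem}

\begin{proof}
The blocks of the relation $K_2R_1K_2=\mu^{-1}K_2$ give
$$KN_1K=\mu^{-1}(\trR N)\,K$$
for $N=R^{ab}$, and therefore for all $N$. The choice $N=I$ proves the first claim. The choice $N=K^{ab}$,
compared with the blocks of $K_2K_1K_2=K_2$, proves the second.

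The blocks of $K_2R_1R_2=K_2K_1$ read $K(R^{ab})_1R=K(K^{ab})_1$. So all the products $KN_1R\,N'_1$ lie in
$K\,(\End(V)\otimes I)$, a space of dimension at most $(\dim V)^2$. By Lemma \ref{tech}a) they span
$K\,\End(V^{\otimes2})$, which has dimension $(\dim V)^2\,\rk K$. Hence $\rk K=1$.
\end{proof}

\begin{defin}\label{types}
A skew invertible BMW type R-matrix whose parameters satisfy (\ref{restr}) has

\smallskip
{\rm a)} the type $Sp(2k)$ if\, $\mu=-q^{-1-2k}$ and $\rho_R(\hat a^{(k+1)})=0$;

\smallskip
{\rm b)} the type $O(k)$ if\, $\mu=q^{1-k}$ and\, $\rk\rho_R(a^{(k)})=1$.
\end{defin}

These conditions are among those imposed in \cite[Definition 3.11]{OP1}, so all the orthogonal and
symplectic R-matrices of that paper are covered.

\section{Quantum matrix algebra}\label{sec4}

\subsection{Definition}

Let $\cA$ be an associative unital complex algebra and $M\in\End(V)\otimes\cA$. Put $M_{\ov1}:=M_1$ and
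$M_{\ov{i+1}}:=F_iM_{\ov i}F_i^{-1}$, so that $M_{\ov i}$ acts in the first $i$ tensor factors.

\begin{defin}
The matrix $M$ is a quantum matrix if
\begin{equation}\label{qma}
R_1M_{\ov1}M_{\ov2}=M_{\ov1}M_{\ov2}R_1 .
\end{equation}
The algebra generated by the entries of $M$ with these relations only is the QM-algebra ${\cal M}(R,F)$.
\end{defin}

Below, $M$ is a quantum matrix over an arbitrary $\cA$. This treats ${\cal M}(R,F)$, its extensions and
their quotients at once.

For $Z\in\End(V^{\otimes n})\otimes\cA$ put $Z^\up:=F_1\cdots F_n\,Z\,F_n^{-1}\cdots F_1^{-1}$. The
result is unchanged if $Z$ is replaced by $Z\otimes I$ and $n$ by $n+1$. This shift is multiplicative and
fixes the elements of $\cA$. By (\ref{twist}) and the braid relation for $F$, it sends $R_i$, $F_i$,
$M_{\ov i}$ to $R_{i+1}$, $F_{i+1}$, $M_{\ov{i+1}}$. In particular,
$\rho_R(\alpha)^\up=\rho_R(\alpha^\up)$. Formula (\ref{inv}), applied in the factors $n$ and $n+1$, gives
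\begin{equation}\label{shift}
\Tr{n+1}\bigl(Z^\up\bigr)=\bigl(\Tr{n}Z\bigr)^\up .
\end{equation}

\begin{lem}\label{comm}
The operator $R_i$ commutes with $M_{\ov i}M_{\ov{i+1}}$ and with every $M_{\ov j}$, $j\neq i,i+1$.
\end{lem}

\begin{proof}
The first claim is a shift of (\ref{qma}). The second is clear for $j<i$. For $j=i+2$ it follows from
$M_{\ov{i+2}}=F_{i+1}F_iM_{\ov i}(F_{i+1}F_i)^{-1}$ and $R_iF_{i+1}F_i=F_{i+1}F_iR_{i+1}$. The further
copies are obtained by conjugations with $F_{i+2},F_{i+3},\dots$, which commute with $R_i$.
\end{proof}

\subsection{Characteristic subalgebra}

For $\alpha\in\cW_n$, $n\geq1$, define a matrix and an element of $\cA$ by
$$\la\alpha\ra_n:=\Tr{2,\dots,n}\bigl(M_{\ov1}\cdots M_{\ov n}\,\rho_R(\alpha)\bigr),\qquad
\ch_n(\alpha):=\trR\la\alpha\ra_n .$$
In particular $\la1\ra_1=M$. In \cite{OP1} the matrix $\la\alpha\ra_n$ is denoted by $M^{\alpha}$. We
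omit $n$ when it is clear.

\begin{lem}\label{rules}
For $\alpha,\alpha'\in\cW_n$, $\gamma\in\cW_{n-1}$ and $\beta\in\cW_m$ one has
\begin{gather}
\la\alpha\gamma^\up\ra_n=\la\gamma^\up\alpha\ra_n,\qquad \ch_n(\alpha\alpha')=\ch_n(\alpha'\alpha),
\label{cyc}\\
\la\alpha\beta^{\up n}\ra_{n+m}=\la\alpha\ra_n\,\ch_m(\beta).\label{mult}
\end{gather}
The unit and the elements $\ch_n(\alpha)$ span a commutative subalgebra $\cC\subset\cA$.
\end{lem}

\begin{proof}
By Lemmas \ref{tech}c) and \ref{comm}, $\rho_R(\cW_n)$ commutes with $D_1\cdots D_n$ and with
$M_{\ov1}\cdots M_{\ov n}$, and $\rho_R(\gamma^\up)$ commutes with $D_2\cdots D_n$. So (\ref{cyc}) is the
cyclicity of the ordinary trace. By Lemma \ref{comm}, the operator under the trace on the left of
(\ref{mult}) is
$M_{\ov1}\cdots M_{\ov n}\,\rho_R(\alpha)\,\bigl(M_{\ov1}\cdots M_{\ov m}\,\rho_R(\beta)\bigr)^{\up n}$,
and (\ref{shift}) evaluates the last $m$ traces. It follows that
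$\ch(\alpha)\,\ch(\beta)=\ch(\alpha\beta^{\up n})$. The elements $\alpha\beta^{\up n}$ and
$\beta\alpha^{\up m}$ are conjugate by the braid that carries $n$ strands over the other $m$. Hence
$\ch(\alpha)$ and $\ch(\beta)$ commute.
\end{proof}

The algebra $\cC$ is the {\em characteristic subalgebra} \cite{IOP1}. We need its elements
$$a_0:=1,\qquad a_i:=\ch_i(a^{(i)})\quad(1\leq i\leq k),\qquad g:=\eta^{-1}\ch_2(\kappa_1).$$
The element $g$ is the {\em 2-contraction}. When $g$ is invertible in $\cA$, we adjoin $g^{-1}$ to $\cC$.
Elements of $\cC$ need not be central in $\cA$, and they always multiply matrices from the right.

\begin{lem}\label{scalar}
One has $\la\kappa_1\ra_2=\mu^{-1}Ig$. For the type $O(k)$, also $\la a^{(k)}\ra_k=(\mu\eta)^{-1}Ia_k$.
\end{lem}

\begin{proof}
Let $\pi\in\cW_n$ be $\eta^{-1}\kappa_1$ (with $n=2$) or $a^{(k)}$ (with $n=k$). Then $\Pi:=\rho_R(\pi)$
is an idempotent of rank one commuting with $M_{\ov1}\cdots M_{\ov n}$. Hence
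$M_{\ov1}\cdots M_{\ov n}\Pi=\Pi\,d$ for some $d\in\cA$.

The numerical matrix $\Tr{2,\dots,n}\Pi$ is a multiple of $I$. For $\kappa_1$ this is Lemma \ref{rankK}.
For the antisymmetrizers it follows by induction: cyclicity and Lemma \ref{idem} give
$$\Tr{2,\dots,i+1}\rho_R(\hat a^{(i+1)})
=\Tr{2}\Bigl(\bigl(\Tr{2,\dots,i}\rho_R(a^{(i)})\bigr)^\up\rho_R(b_i)\Bigr),$$
and $\Tr{2}\rho_R(b_i)$ is a multiple of $I$ by (\ref{trR}) and Lemma \ref{rankK}. Thus $\la\pi\ra=Id'$
with $d'\in\cA$. Taking the R-trace, we find $\ch(\pi)=\mu\eta\,d'$.
\end{proof}

\subsection{Matrix powers and transposition}

Each $\beta\in\cW_2$ defines an operator $N\mapsto\Tr{2}\bigl(M_1N^\up\rho_R(\beta)\bigr)$ on
$\End(V)\otimes\cA$. It commutes with right multiplications by elements of $\cA$. By (\ref{shift}), it acts
on our matrices as
\begin{equation}\label{act}
\la\alpha\ra_n\mapsto\la\alpha^\up\beta\ra_{n+1}.
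\end{equation}
Let $X$, $\ov X$ and $T$ be the operators corresponding to $\beta=\sigma_1$, $\sigma_1^{-1}$ and
$\kappa_1$. In the notation of \cite{OP1}, $XN=M\star N$ and $TN=M^{\intercal}(N)$. By (\ref{trR}) and
Lemmas \ref{rankK} and \ref{scalar},
\begin{equation}\label{init}
XI=M,\qquad TI=\mu M,\qquad TM=\mu^{-1}Ig .
\end{equation}

The {\em powers} of the quantum matrix are $M^{\ov n}:=X^nI$, so that
$M^{\ov n}=\la\sigma_{n-1}\cdots\sigma_1\ra_n$ for $n\geq1$. For a polynomial $f=\sum x^nf_n\in\cC[x]$ we
put $f(M):=\sum M^{\ov n}f_n$, and we write
$$N\doteq f\qquad\mbox{if}\qquad N=f(M).$$
In that case $XN\doteq xf$ and $Nc\doteq fc$ for $c\in\cC$. The matrix $(fh)(M)$ is the product
$f(M)\star h(M)$ of \cite{OP1}. We use the sign $\star$ only as this abbreviation.

\begin{prop}\label{oper}
Every matrix $N=\la\alpha\ra_n$ satisfies
\begin{equation}\label{TT}
T^2N=Ng,\qquad XT\ov XN=(TN)\,g,\qquad \trR(TXN)=\mu^{-1}(\trR N)\,g .
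\end{equation}
\end{prop}

\begin{proof}
Put $u:=(\sigma_n\sigma_{n+1})\cdots(\sigma_3\sigma_4)(\sigma_2\sigma_3)\in\cW_{n+2}$, with $u=1$ for
$n=1$. The braid $u$ carries the strands $2,3$ to the last two places, and $u\sigma_1\sigma_2$ does the same
with the strands $1,2$. Hence $u\kappa_2=\kappa_{n+1}u$ and
$u\sigma_1\sigma_2\,\alpha^{\up2}=\alpha\,u\sigma_1\sigma_2$. Multiplying the last equality from the right
by $\kappa_1$, which commutes with $\alpha^{\up2}$, we get
$u\kappa_2\kappa_1\alpha^{\up2}=\alpha\,u\kappa_2\kappa_1$. Therefore
$$T^2N=\la\alpha^{\up2}\kappa_2\kappa_1\ra
=\eta^{-1}\la u\,\kappa_2\kappa_1\alpha^{\up2}\kappa_2\,u^{-1}\ra
=\eta^{-1}\la\alpha\,u\,\kappa_2\kappa_1\kappa_2\,u^{-1}\ra
=\eta^{-1}\la\alpha\,\kappa_{n+1}\ra=Ng .$$
The second equality uses $\kappa_2^2=\eta\kappa_2$ and (\ref{cyc}), and the last one uses (\ref{mult}).

Next, $\kappa_2\sigma_1=\kappa_2\kappa_1\sigma_2^{-1}$, and (\ref{cyc}) allows us to move this factor
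$\sigma_2^{-1}$ to the left end:
$$XT\ov XN=\la\alpha^{\up3}\sigma_3^{-1}\kappa_2\sigma_1\ra
=\la\alpha^{\up3}\sigma_2^{-1}\sigma_3^{-1}\kappa_2\kappa_1\ra
=\la\alpha^{\up3}\kappa_3\kappa_2\kappa_1\ra=T^3N=(TN)\,g .$$
Finally, by (\ref{cyc}) and (\ref{bmw2}),
$$\trR(TXN)=\ch(\alpha^{\up2}\sigma_2\kappa_1)=\eta^{-1}\ch(\alpha^{\up2}\kappa_1\sigma_2\kappa_1)
=(\mu\eta)^{-1}\ch(\kappa_1\alpha^{\up2}),$$
which equals $\mu^{-1}g\,\ch(\alpha)$ by (\ref{mult}).
\end{proof}

\section{Cayley-Hamilton theorem}\label{sec5}

\subsection{Basic identities}

Define the {\em wedge powers} of $M$ and their transposed partners by
\begin{equation}\label{AB}
A_i:=\la\hat a^{(i)}\ra_i,\qquad B_i:=q^{-1}t_i\,TA_i\qquad(1\leq i\leq k+1).
\end{equation}
Then $A_1=M$, $B_1=Ig$, and $\trR A_i=i_qa_i$ for $i\leq k$.

\begin{lem}\label{recur}
For $1\leq i\leq k$,
\begin{gather}
A_{i+1}=q^iMa_i-XA_i-(q^2-r_i)B_i,\label{R1}\\
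XB_{i+1}-A_{i+1}\,g=r_i\,(XA_i-B_i)\,g .\label{R2}
\end{gather}
\end{lem}

\begin{proof}
By (\ref{cyc}) and Lemma \ref{idem}, $A_{i+1}=\la a^{(i)\up}b_i\ra$. Substitute the two expressions
(\ref{bax}) for $b_i$ and use (\ref{mult}) and (\ref{act}):
\begin{align}
A_{i+1}&=q^iMa_i-XA_i-c_i\,TA_i,\label{plus}\\
A_{i+1}&=q^{-i}Ma_i-\ov XA_i+(\lambda-c_i)\,TA_i .\label{minus}
\end{align}
The first line is (\ref{R1}), because $qc_i/t_i=q(\lambda-c_i)=q^2-r_i$. Apply $qt_i\,XT$ to the second
line. By (\ref{init}), (\ref{TT}) and (\ref{num}), the result is
$$XB_{i+1}=\bigl(q^iMa_i-q^2B_i+(r_i-1)XA_i\bigr)g .$$
Subtracting (\ref{R1}) multiplied by $g$, we obtain (\ref{R2}).
\end{proof}

Put $\chi_{-1}:=0$ and define polynomials $\chi_i\in\cC[x]$ by the generating function
\begin{equation}\label{gen}
\sum_{i\geq0}\chi_i\,z^i:=\frac{\sum_{j=0}^k a_j\,(-qxz)^j}{(1-x^2z)(1-q^2gz)} .
\end{equation}
They satisfy $\chi_0=1$ and
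\begin{equation}\label{three}
\chi_i=(-qx)^ia_i+(x^2+q^2g)\,\chi_{i-1}-q^2gx^2\,\chi_{i-2}\qquad(1\leq i\leq k).
\end{equation}
Below, terms containing $\chi_{-1}$ are to be omitted.

\begin{prop}\label{solution}
One has
\begin{align}
(-1)^iX^{i-1}A_{i+1}&\doteq\chi_i-r_i\,g\,\chi_{i-1}&&(1\leq i\leq k),\label{SA}\\
(-X)^iB_{i+1}&\doteq g\,(\chi_i-r_i\,x^2\chi_{i-1})&&(0\leq i\leq k),\label{SB}\\
(-X)^i(XA_{i+1}-B_{i+1})&\doteq(x^2-g)\,\chi_i&&(0\leq i\leq k).\label{SC}
\end{align}
\end{prop}

\begin{proof}
For $i=0$, the formulas (\ref{SB}) and (\ref{SC}) hold because $A_1=M$ and $B_1=Ig$. Let $i\geq1$ and
assume these two formulas for $i-1$. Their sum is
$(-X)^{i-1}XA_i\doteq x^2(\chi_{i-1}-r_{i-1}g\chi_{i-2})$. So (\ref{R1}) gives
$$(-1)^iX^{i-1}A_{i+1}\doteq(-qx)^ia_i+x^2(\chi_{i-1}-r_{i-1}g\chi_{i-2})
+(q^2-r_i)\,g\,(\chi_{i-1}-r_{i-1}x^2\chi_{i-2}).$$
By (\ref{num}), the coefficient of $\chi_{i-2}$ is $-q^2gx^2$, and (\ref{three}) turns this formula into
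(\ref{SA}). Then (\ref{R2}) gives
$$(-X)^iB_{i+1}\doteq g\,(\chi_i-r_ig\chi_{i-1})-r_i\,g\,(x^2-g)\chi_{i-1},$$
which is (\ref{SB}). The formula (\ref{SC}) follows from (\ref{SA}) and (\ref{SB}).
\end{proof}

To read off coefficients we use the notation
\begin{equation}\label{pal}
[u_0,\dots,u_i]:=\sum_{n=0}^{2i}(-q)^nx^{2i-n}u_n,\qquad\mbox{where}\quad
u_{i+s}:=u_{i-s}\,g^s\quad(1\leq s\leq i).
\end{equation}
This polynomial is $\cC$-linear in $u_0,\dots,u_i\in\cC$. By (\ref{gen}), the coefficient of
$(-q)^nx^{2i-n}$ in $\chi_i$, $i\leq k$, is the sum of $a_{n-2m}g^m$ over $\max(0,n-i)\leq m\leq n/2$.
Therefore
\begin{equation}\label{coef}
\chi_i=[e_0,\dots,e_i],\qquad\mbox{where}\quad e_n:=\sum_{0\leq m\leq n/2}a_{n-2m}\,g^m .
\end{equation}
Directly from (\ref{pal}) we also have
\begin{equation}\label{zero}
-qx\,[u_0,\dots,u_i]=[0,u_0,\dots,u_i].
\end{equation}

\subsection{Cayley-Hamilton theorem: type $Sp(2k)$}

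For the type $Sp(2k)$ we have $A_{k+1}=0$. Moreover $t_{k+1}=-1$, so $r_k=0$. Hence (\ref{SA}) with $i=k$
says that $\chi_k(M)=0$. By (\ref{coef}), this is the following statement.

\begin{theor}\label{CHSp}
If $R$ is of the type $Sp(2k)$, then every quantum matrix $M$ satisfies
$$\sum_{i=0}^{2k}(-q)^iM^{\ov{2k-i}}\,\epsilon_i=0,$$
where $\epsilon_i=\sum_{0\leq j\leq i/2}a_{i-2j}\,g^j$ and $\epsilon_{k+i}=\epsilon_{k-i}\,g^i$ for
$0\leq i\leq k$.
\end{theor}

\subsection{Duality and reciprocal relations in orthogonal case}

In the rest of the paper $R$ is of the type $O(k)$, so $\mu=q^{1-k}$ and $\eta=1+(k-1)_q$. In addition to
(\ref{restr}) we have $t_0=q^{-k}\neq-1$, because $k_q\neq0$. Thus $r_0,\dots,r_{k-1}$ are defined and
nonzero. For non-negative $i,j$ with $i+j=k$,
\begin{equation}\label{sym}
t_j=q^{j-i}=t_i^{-1},\qquad c_j=\frac{\lambda q^j}{q^i+q^j}=\lambda-c_i,\qquad q^2-r_i=r_j-1 .
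\end{equation}

\begin{theor}\label{duality}
For $1\leq i\leq k$ and $j=k-i$,
\begin{equation}\label{dual}
t_jr_j\,A_i\,a_k=B_{j+1}\,g^{i-1},\qquad t_jr_j\,B_i\,a_k=A_{j+1}\,g^i ,
\end{equation}
and the reciprocal relations hold:
\begin{equation}\label{recip}
a_i\,a_k=a_j\,g^i .
\end{equation}
\end{theor}

\begin{proof}
The triples $(A_i,B_i,a_i)$, $1\leq i\leq k$, are determined by the initial value $A_1=M$ and three rules:
$B_i=q^{-1}t_iTA_i$, then $i_qa_i=\trR A_i$, and (\ref{R1}) for $i<k$. The triples
$(A_ia_k,B_ia_k,a_ia_k)$ obey the same rules and start from $Ma_k$. It is therefore enough to show that the
triples
$$A_i^*:=\frac{B_{j+1}\,g^{i-1}}{t_jr_j},\qquad B_i^*:=\frac{A_{j+1}\,g^i}{t_jr_j},\qquad
a_i^*:=a_j\,g^i\qquad(j=k-i)$$
also start from $Ma_k$ and obey these rules.

\smallskip\noindent
{\em Initial value.} By Lemma \ref{scalar} and (\ref{init}), $TA_k=k_q\eta^{-1}Ma_k$. Hence
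$$A_1^*=\frac{q}{r_{k-1}}\,TA_k=\frac{q\,k_q}{\eta\,r_{k-1}}\,Ma_k=Ma_k .$$
Here we substituted $r_{k-1}=(1+q^k)/(1+q^{k-2})$ and $\lambda\eta=q^{1-k}(q^k-1)(1+q^{k-2})$.

\smallskip\noindent
{\em First rule.} Since $t_it_{j+1}=q^2$, we have $q^{-1}t_i\,TB_{j+1}=T^2A_{j+1}=A_{j+1}\,g$. Thus
$B_i^*=q^{-1}t_iTA_i^*$.

\smallskip\noindent
{\em Second rule.} Take (\ref{plus}) with the index $j$; it holds also for $j=0$ if we set $A_0:=0$. Apply
$T$ and then the R-trace. By (\ref{init}) and (\ref{TT}),
$$\trR(TA_{j+1})=\bigl(q^j\eta-\mu^{-1}j_q-c_j\,j_q\bigr)\,a_j\,g .$$
We have $q^j\eta-\mu^{-1}j_q=q^j+(i-1)_q$. Also $\lambda(i_q+j_q)=(q^i+q^j)(1-q^{-k})$, so
$c_j(i_q+j_q)=q^j-q^{-i}$ by (\ref{sym}). The number in the brackets is therefore
$(i-1)_q+q^{-i}+c_j\,i_q=q^{-1}r_j\,i_q$. As $B_{j+1}=qt_j\,TA_{j+1}$, this means that
$\trR A_i^*=i_q\,a_i^*$.

\smallskip\noindent
{\em Third rule.} For $i<k$, that is, for $j\geq1$, we calculate
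\begin{align*}
XA_i^*+(q^2-r_i)B_i^*&=(t_jr_j)^{-1}\bigl(XB_{j+1}-A_{j+1}\,g+r_jA_{j+1}\,g\bigr)g^{i-1}\\
&=t_j^{-1}\bigl(XA_j-B_j+A_{j+1}\bigr)g^i\\
&=t_j^{-1}\bigl(q^jMa_j-(1+q^2-r_j)B_j\bigr)g^i\;=\;q^iMa_i^*-A_{i+1}^* .
\end{align*}
Here we used, in this order, (\ref{sym}), (\ref{R2}) and (\ref{R1}). The last step uses $q^j/t_j=q^i$ and
$(1+q^2-r_j)/t_j=(t_{j-1}r_{j-1})^{-1}$, which follows from (\ref{num}).
\end{proof}

The relations (\ref{recip}) are those of \cite[Theorem 4.9]{OP1} and \cite{OP4}. In particular,
$a_k^2=g^k$. It remains to write out (\ref{dual}) in the middle degree.

\subsection{Cayley-Hamilton theorem: type $O(k)$, $k$ even}

Let $k=2\ell$, $\ell\geq1$. Then $t_\ell=1$ and $r:=r_\ell=(1+q^2)/2\neq0$, while $t_{\ell-1}=q^{-2}$ and
$r_{\ell-1}=q^2/r$. The relations (\ref{dual}) for $i=\ell$ and $i=\ell+1$ include
$$A_{\ell+1}\,g^\ell=rB_\ell\,a_k,\qquad A_{\ell+1}\,a_k=rB_\ell\,g^\ell,\qquad
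B_{\ell+1}\,a_k=rA_\ell\,g^{\ell+1}.$$
Add the first two equalities. Also multiply (\ref{R2}) for $i=\ell$ by $a_k$ and substitute the last two
equalities into it. The results are
$$(A_{\ell+1}-rB_\ell)(g^\ell+a_k)=0,\qquad (XA_\ell-B_\ell)(g^\ell-a_k)\,g=0 .$$
Applying $X^{\ell-1}$ and using Proposition \ref{solution}, we get
\begin{equation}\label{even}
\bigl(\chi_\ell-q^2x^2g\,\chi_{\ell-2}\bigr)(M)\;(g^\ell+a_k)=0,\qquad
\bigl((x^2-g)\chi_{\ell-1}\bigr)(M)\;(g^\ell-a_k)\,g=0 .
\end{equation}
By (\ref{coef}) and (\ref{zero}), the first polynomial is $[a_0,\dots,a_\ell]$. By (\ref{recip}),
$a_{\ell-s}g^s(g^\ell+a_k)=a_{\ell+s}(g^\ell+a_k)$ for $1\leq s\leq\ell$. So the first identity can be
written as
\begin{equation}\label{even2}
\Bigl(\,\sum_{i=0}^k(-q)^iM^{\ov{k-i}}\,a_i\Bigr)(g^\ell+a_k)=0 .
\end{equation}
So far $g$ has not been assumed invertible. The components $O^\pm(2\ell)$ of \cite{OP1} are obtained from
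${\cal M}(R,F)$ by adjoining $g^{-1}$ and imposing the relation $a_k=\pm g^\ell$. For them, (\ref{even2})
and the second identity in (\ref{even}) give the following.

\begin{theor}\label{CHeven}
Let $R$ be of the type $O(2\ell)$ and let $M$ be a quantum matrix with invertible $g$. If
$a_{2\ell}=g^\ell$, then
$$\sum_{i=0}^{2\ell}(-q)^iM^{\ov{2\ell-i}}\,a_i=0 .$$
If $a_{2\ell}=-g^\ell$, then
$$\bigl(M^{\ov2}-Ig\bigr)\star\sum_{i=0}^{2\ell-2}(-q)^iM^{\ov{2\ell-2-i}}\,\epsilon_i=0,$$
where $\epsilon_i=\sum_{0\leq j\leq i/2}a_{i-2j}\,g^j$ and
$\epsilon_{\ell-1+i}=\epsilon_{\ell-1-i}\,g^i$ for $0\leq i\leq\ell-1$.
\end{theor}

\subsection{Cayley-Hamilton theorem: type $O(k)$, $k$ odd}

Let $k=2\ell-1$, $\ell\geq2$. Then $t_{\ell-1}=q^{-1}$ and $r_{\ell-1}=q$, so the second relation in
(\ref{dual}) for $i=\ell$ is
$$A_\ell\,g^\ell=B_\ell\,a_k .$$
Apply $(-X)^{\ell-1}$ and use (\ref{SA}) and (\ref{SB}). We obtain $f(M)=0$ for the polynomial
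$$f=g^\ell x\,(\chi_{\ell-1}-qg\,\chi_{\ell-2})-g\,a_k\,(\chi_{\ell-1}-qx^2\chi_{\ell-2}).$$
This holds without any assumption on $g$. Suppose now that $g$ is invertible and put
$\nu:=g^{1-\ell}a_k$. Then $\nu^2=g$ by (\ref{recip}), and $f$ factorizes:
$$f=g^\ell\,(x-\nu)\,(\chi_{\ell-1}+q\nu x\,\chi_{\ell-2}).$$
By (\ref{coef}) and (\ref{zero}), the last factor is
$[e_0,\,e_1-\nu e_0,\,\dots,\,e_{\ell-1}-\nu e_{\ell-2}]$. Since
$e_i-\nu e_{i-1}=\sum_{j=0}^ia_{i-j}(-\nu)^j$, we arrive at the last of the four identities.

\begin{theor}\label{CHodd}
Let $R$ be of the type $O(2\ell-1)$ and let $M$ be a quantum matrix with invertible $g$. Put
$g^{1/2}:=g^{1-\ell}a_{2\ell-1}$. Then $(g^{1/2})^2=g$ and
$$\bigl(M-Ig^{1/2}\bigr)\star\sum_{i=0}^{2\ell-2}(-q)^iM^{\ov{2\ell-2-i}}\,\epsilon_i=0,$$
where $\epsilon_i=\sum_{j=0}^ia_{i-j}\,(-g^{1/2})^j$ and $\epsilon_{\ell-1+i}=\epsilon_{\ell-1-i}\,g^i$
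for $0\leq i\leq\ell-1$.
\end{theor}

\end{document}
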